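\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pa}{\mathbf{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\qt}{q^{(t)}}
\newcommand{\qx}{q^{(x)}}
\DeclareMathOperator{\ver}{ver}
\DeclareMathOperator{\hor}{hor}

\title{A contact process in a random space-time environment:\\
exponential decay is the threshold for survival}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jahnel and Vu introduced a discrete-time contact process on a diluted line with random lockdowns. They proved that it survives at low recovery if the infection probability decays polynomially in the distance. We prove their conjecture that exponential decay is enough, and show that superexponential decay always leads to extinction. The proof rests on a sharp moment criterion for directed nearest-neighbour percolation with random stretches in both space and time. We also prove their two other conjectures, on survival via long spread and on extinction in sparse environments.
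\end{abstract}

\section*{Introduction}

In the contact process \cite{Har74}, infected sites pass an infection on to other sites and recover spontaneously. In discrete time, survival means that a directed percolation model on space-time has an infinite open path. A random environment that depends only on the location, or only on the time, weakens whole columns or rows of this model. The resulting correlations do not decay, and even the existence of a survival phase becomes delicate.

Each kind of disorder has been treated on its own. Bramson, Durrett and Schonmann \cite{BDS91} proved survival under spatial disorder. Jahnel, L\"uchtrath and Vu \cite{JLV25}, building on \cite{HSST23a}, showed that a moment of order $1+\varepsilon$ of the spatial stretches suffices. Survival under temporal disorder is due to Kesten, Sidoravicius and Vares \cite{KSV22}; see also \cite{HSST23b,LV26}. In the undirected square lattice, both directions may be stretched at once. This is a theorem of Hoffman \cite{Hof05}. Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST23b} gave a new proof and showed that exponential tails are needed.

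The directed case is harder, since a spatial obstacle is only crossed after a wait, and temporal obstacles occur during that wait. The closest earlier work is by Jahnel and Vu \cite{JV23}. They prove survival under both kinds of disorder when edges of length $r$ are open with probability $(1+r)^{-\alpha}$, so that a whole cluster of spatial obstacles can be cleared in one jump. They conjecture the same for $\e^{-\alpha r}$. The nearest-neighbour model with both kinds of stretches is raised again as a direction for future research in \cite{JLV25}. To our knowledge, both problems have remained open.

We solve both problems, show that exponential decay cannot be improved upon, and settle the other two conjectures of \cite{JV23}. The paper is organised as follows:
\begin{itemize}
\item Section \ref{sec:main} contains the models, the results and an outline of the method.
\item Section \ref{sec:skeleton} reduces survival to two crossing estimates.
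\item Section \ref{sec:grouping} sets up a grouping scheme for the environment. Section \ref{sec:percolation} applies it once in time and once in space to prove the two estimates.
\item Section \ref{sec:other} treats fast decay, long spread and sparse environments.
\end{itemize}

\section{The long-range contact process (LoRaC)}\label{sec:main}

\subsection{Models and results}

A \textbf{kernel} is a symmetric, summable function $J\colon\Z\to[0,1]$ with $J(0)=1$ and $J(r)<1$ for $r\neq0$. The model of \cite{JV23} has the Pareto kernel $J(r)=(1+|r|)^{-\alpha}$ with $\alpha>1$.

\begin{defn}[The LoRaC]
Let $\qt,\qx,p\in(0,1)$ and a kernel $J$ be given. Independently, each time $t\in\Z$ is a \textbf{lockdown} with probability $\qt$, and each site $x\in\Z$ is \textbf{empty} with probability $\qx$ and a \textbf{house} otherwise. Given this environment, vertices and edges are open independently as follows.
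\begin{itemize}
\item The vertex $(t,x)$ is open with probability $p$ if $x$ is a house. It is closed if $x$ is empty.
\item The edge $(t,x)\to(t+1,y)$ is open with probability $J(y-x)$ if $t$ is not a lockdown. At a lockdown, it is open exactly when $x=y$.
\end{itemize}
\end{defn}

A model \textbf{percolates} if it almost surely has an infinite directed path of open vertices and edges. In both models of this paper, the shift $(t,x)\mapsto(t+1,x+1)$ is ergodic, so it suffices to find such a path with positive probability. Counting paths shows that the LoRaC does not percolate if $p\sum_rJ(r)<1$.

\begin{thm}[Survival via low recovery]\label{thm:main}
Let $\qt,\qx\in(0,1)$.
\begin{enumerate}
\item If $\liminf_{r\to\infty}r^{-1}\log J(r)>-\infty$, then there is $p_c\in(0,1)$ such that the LoRaC percolates for all $p>p_c$.
\item If $\liminf_{r\to\infty}r^{-1}\log\sum_{s\geq r}J(s)=-\infty$, then the LoRaC does not percolate for any $p<1$.
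\end{enumerate}
In particular, if $r^{-1}\log J(r)$ has a limit in $[-\infty,0]$, then there is a phase transition in $p$ if and only if this limit is finite.
\end{thm}

Thus $J(r)=\exp(-\alpha|r|^\beta)$, with $\alpha,\beta>0$, has a phase transition exactly when $\beta\leq1$. Point 1 contains the main theorem of \cite{JV23}, and the case $\beta=1$ is Conjecture 7 there. Its proof only uses edges between neighbours in a fixed sequence of houses, which leads to the following model. We write $\N=\{1,2,\dots\}$.

\begin{defn}[The stretched directed lattice]
Let $(N_t)_{t\in\Z}$ and $(\xi_x)_{x\in\Z}$ be independent iid sequences with values in $\N$, and let $p\in(0,1)$. Given these \textbf{stretches}, vertices and edges are open independently. The vertex $(t,x)$ is open with probability $p^{N_t}$. Each of the diagonal edges $(t,x-1)\to(t+1,x)$ and $(t,x)\to(t+1,x-1)$ is open with probability $\e^{-\xi_x}$. The vertical edges $(t,x)\to(t+1,x)$ are always open.
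\end{defn}

\begin{thm}[Stretches in space and time]\label{thm:sdl}
\leavevmode
\begin{enumerate}
\item If $\E\e^{\varepsilon N_0}<\infty$ and $\E\e^{\varepsilon\xi_0}<\infty$ for some $\varepsilon>0$, then the stretched directed lattice percolates for all $p$ close to $1$.
\item Suppose that $\P(N_0\geq n)\geq\e^{-Cn}$ for some $C$ and all $n$, as for geometric stretches. If the condition in Point 1 fails, then there is no percolation for any $p<1$.
\end{enumerate}
\end{thm}

The next two theorems prove Conjectures 5 and 6 of \cite{JV23}.

\begin{thm}[Survival via long spread]\label{thm:spread}
For all $\qt,\qx,p\in(0,1)$, there is $\alpha_c>1$ such that the LoRaC with the Pareto kernel percolates for every $\alpha\in(1,\alpha_c)$.
\end{thm}

\begin{thm}[Extinction in sparse environments]\label{thm:sparse}
For any kernel, and even without lockdowns, the LoRaC does not percolate if
\[
\e\,(1-\qx)\sum_{r\neq0}\log\frac1{1-J(r)}<\log\frac1{1-(1-\sqrt p)^2}\,.
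\]
For fixed $J$ and $p$, this holds for all $\qx$ close to $1$.
\end{thm}

\subsection{Open questions}

Theorem \ref{thm:main} does not decide irregular kernels whose tail sums are bounded below by an exponential while their individual values are not. Examples are kernels with lacunary support or with very long flat pieces. We expect the tail sums to be decisive, but have no proof.

\begin{conjecture}[Irregular kernels]
The LoRaC percolates for $p$ close to $1$ whenever $\liminf_{r\to\infty}r^{-1}\log\sum_{s\geq r}J(s)>-\infty$.
\end{conjecture}

\subsection{Idea of proof}

The proof of Theorem \ref{thm:sdl} Point 1 never builds a joint hierarchy of space-time boxes. The two environments are handled one after the other.
\begin{enumerate}
\item A spatial interval is a $k$ cell if it contains two disjoint $k-1$ cells, is not too long, and is likely to be crossed sideways within time $A^k$. The last probability is \emph{averaged over the temporal environment}.
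\item We show that a $k$ cell keeps the infection alive for a time of order $A^{3k}$. There are only $2^{A^k}$ different $k$ cells, and a long time interval offers far more than $A^k$ crossing attempts. Hence most time intervals work for all cells simultaneously.
\item From then on, the temporal environment stays averaged. Cells serve as places where the infection can wait, and this lets it cross arbitrary spatial intervals at a controlled cost.
\item Steps 2 and 3 use the same recursion. Costs add along a path, independent attempts reduce them, and their exponential moments contract from level to level.
\end{enumerate}
Adding up defects and discounting them across scales comes from \cite{Hof05,HSST23b}. Random blocks that end in good sub-blocks, recursive tail bounds for conditional probabilities, and testing a block against a whole finite family of partners are ideas found in the work of Basu and Sly \cite{BS14}. We use none of the results of these papers.

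\section{Proof skeleton}\label{sec:skeleton}

We work on the stretched directed lattice until the end of Section \ref{sec:percolation}, except for the coupling that closes this section.

\subsection{Crossings}

\begin{notation*}
Intervals consist of integers. We identify an interval with the word of stretches that it carries, and write $BB'$ for the concatenation of two words. We write $P$ for the law given both environments, and $\Pa$ for the law given $\xi$ only.
\end{notation*}

For a time interval $I$ and a space interval $X$, consider open paths inside $I\times X$. Let $V(I,X)$ be the event that such a path leads from time $\min I$ to time $\max I$. Let $R(I,X)$ be the event that one leads from column $\min X$ to column $\max X$, and let $L(I,X)$ be the same with the two columns exchanged. Put $H(I,X):=R(I,X)\cap L(I,X)$ and
\[
\ver(X,n):=\Pa\big(V([1,n],X)\big),\qquad \hor(X,n):=\Pa\big(R([1,n],X)\big).
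\]
We use the following facts freely.
\begin{itemize}
\item Shrinking $I$ or enlarging $X$ makes $V$ easier. Enlarging $I$ or shrinking $X$ makes $R$ and $L$ easier.
\item Crossings in disjoint space intervals are independent under $P$. Crossings in disjoint time intervals are independent under $\Pa$.
\item The law $\Pa$ is invariant under time shifts and time reversal. In particular, $L(I,X)$ and $R(I,X)$ have the same $\Pa$-probability.
\item Harris' inequality \cite{Har60} states that increasing events of independent variables are positively correlated. It applies to crossings under $P$. It also applies under $\Pa$: declare $(t,x)$ open if an independent uniform variable is at most $p^{N_t}$, so that all crossings are increasing in $-N_t$.
\end{itemize}

\begin{lem}[Gluing]\label{lem:glue}
\leavevmode
\begin{enumerate}
\item Suppose $I\cap I'$ is a nonempty final piece of $I$ and an initial piece of $I'$. Then
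\[
V(I,X)\cap H(I\cap I',X)\cap V(I',X)\subset V(I\cup I',X).
\]
\item Let $X_0,\dots,X_m$ be such that $Y_i:=X_i\cap X_{i+1}$ is a nonempty final piece of $X_i$ and an initial piece of $X_{i+1}$, and suppose the $Y_i$ are disjoint. Let $I_0,\dots,I_m$ be consecutive disjoint time intervals. If all $R(I_i,X_i)$ and all $V(I_i\cup I_{i+1},Y_i)$ occur, then so does $R(\bigcup I_i,\bigcup X_i)$. For infinite sequences of such intervals, we obtain an infinite open path.
\end{enumerate}
\end{lem}

\begin{proof}
Draw edges as straight segments, so that paths become continuous functions of time. We may switch between open paths wherever they meet. Indeed, a switch at the intersection of two diagonals can be replaced by a vertical edge, which is open.

For Point 1, let $\gamma$ and $\gamma'$ be the two vertical crossings. If they meet, we are done. Otherwise, say $\gamma<\gamma'$ throughout $I\cap I'$. The left-right crossing then meets $\gamma$ and afterwards $\gamma'$. If $\gamma>\gamma'$, use the right-left crossing.

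For Point 2, let $\gamma_i$ be the vertical crossing of $Y_i$. The left-right crossing of $X_i$ starts at the left end of $Y_{i-1}$ and finishes at the right end of $Y_i$. It therefore meets $\gamma_{i-1}$ and afterwards $\gamma_i$. Follow horizontal and vertical crossings alternately.
\end{proof}

\subsection{Cells}

For a space interval $X$, let $\|X\|$ be the sum of all its stretches except the first. These are the stretches that govern edges inside $X$.

\begin{defn}[$k$ cells]
Fix an integer $A\geq2$. A single site is a \textbf{$0$ cell}. For $k\geq1$, a space interval $X$ is a \textbf{$k$ cell} if it contains two disjoint $k-1$ cells and
\[
\|X\|\leq A^k,\qquad\hor(X,A^k)\geq1/2.
\]
\end{defn}

The set of cells depends on $p$. However, there are only $2^n$ sequences of positive integers with sum at most $n$. So, ignoring the irrelevant first letter, there are at most $2^{A^k}$ different $k$ cells for every $p$.

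\begin{prop}[Vertical crossings]\label{prop:ver}
Suppose $N_0$ has an exponential moment, and let $A\geq2$. For all $p$ close to $1$, all $k\geq0$, every $k$ cell $X$ and all $n\geq1$,
\begin{equation}\label{eq:ver}
\ver(X,n)\geq\exp\big(-nA^{-3(k+1)}\big).
\end{equation}
\end{prop}

\begin{prop}[Horizontal crossings]\label{prop:hor}
Suppose $\xi_0$ has an exponential moment. There are $A\geq2$ and $\bar\kappa<\infty$, depending only on the law of $\xi_0$, with the following property. Let $p$ be such that $\E p^{N_0}\geq\e^{-1/2}$ and \eqref{eq:ver} holds for all cells. Then there are integers $1=b_0<b_1<\dots$ and numbers $U_k\geq0$, all functions of $\xi$, such that for every $k\geq1$:
\begin{enumerate}
\item $\E U_k\leq9^{-k-1}$;
\item some final piece $Y_k$ of $[b_{k-1}+1,b_k]$ is a $k-1$ cell;
\item $\hor\big([1,b_k],\lfloor A^{k+1}U_k\rfloor\big)\geq\e^{-\bar\kappa U_k}$.
\end{enumerate}
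\end{prop}

\subsection{Towards proving percolation}

\begin{proof}[Proof of Theorem \ref{thm:sdl} Point 1]
Take $A$ from Proposition \ref{prop:hor}. Then take $p$ so close to $1$ that both propositions apply. Almost surely $\sum_kU_k<\infty$; fix such a $\xi$.

Put $X_1:=[1,b_1]$ and $X_k:=[\min Y_{k-1},b_k]$ for $k\geq2$, so that $X_k\cap X_{k+1}=Y_k$. Let $I_1,I_2,\dots$ be consecutive time intervals of lengths $\lfloor A^{k+1}U_k\rfloor$, starting at time $1$. Then $\Pa(R(I_k,X_k))\geq\e^{-\bar\kappa U_k}$. By \eqref{eq:ver},
\[
\Pa\big(V(I_k\cup I_{k+1},Y_k)\big)\geq\exp\big(-(A^{k+1}U_k+A^{k+2}U_{k+1})A^{-3k}\big)\geq\e^{-U_k-U_{k+1}}.
\]
By Harris' inequality, all these events occur together with probability at least $\exp(-(\bar\kappa+2)\sum_kU_k)>0$. Lemma \ref{lem:glue} then gives an infinite open path, which lies in $\N\times\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} Point 1]
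We condense the environment as in \cite{JV23}. Choose $C,r_0\in\N$ with $J(r)\geq\e^{-Cr}$ for $r\geq r_0$. Let $x_0$ be the first house in $[0,\infty)$, and let $x_i$ be the first house in $[x_{i-1}+r_0,\infty)$. Let $t_0<t_1<\dots$ be the nonnegative times that are not lockdowns. Then
\[
\xi_i:=C(x_i-x_{i-1}),\qquad N_n:=t_n-t_{n-1}\qquad(i,n\in\N)
\]
are independent iid sequences with exponential moments.

Call $(n,i)$ open if $(t,x_i)$ is open for all $t_{n-1}<t\leq t_n$. Call $(n,i)\to(n+1,j)$ open, for $|i-j|\leq1$, if $(t_n,x_i)\to(t_n+1,x_j)$ is open. This model dominates the stretched directed lattice on $\N\times\N$, and its open paths give open paths of the LoRaC. The previous proof now applies.
\end{proof}

\section{Details: environment grouping}\label{sec:grouping}

The scheme depends on an integer $T\geq2$. We set
\[
\Lambda:=T+7,\qquad\phi_k:=\Lambda^{-k-1},\qquad\eta:=\frac1{8\Lambda^2},\qquad G(w):=\max\{\eta w,\;w+\log\eta\}.
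\]

\begin{defn}[$k$ blocks and costs]
Cut a one-sided iid sequence into words of a fixed length. These are the \textbf{$0$ blocks}, and they come with a \textbf{cost} function $u_0\geq0$.

Suppose the sequence has been cut into $k$ blocks $B_1,B_2,\dots$ with cost function $u_k$, and that some class of $k$ blocks has been declared \textbf{admissible}. A $k$ block is \textbf{good} if it is admissible and its cost is at most $4\phi_k$. Let $m$ be the first index $i\geq T$ for which $B_i$ is good. Then $B:=B_1\cdots B_m$ is the first \textbf{$k+1$ block}, and we set
\[
W(B):=4\phi_k+\sum_{i=1}^mu_k(B_i),\qquad u_{k+1}(B):=G(W(B))+\phi_{k+1}/4.
\]
The subsequent $k+1$ blocks are formed by restarting the procedure after $B_m$.
\end{defn}

The term $4\phi_k$ pays for an overlap with the previous block. If $B^-$ is any $k+1$ block, then its last $k$ block $B_0$ is good, and so
\begin{equation}\label{eq:overlap}
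\sum_{i=0}^mu_k(B_i)\leq W(B).
\end{equation}

\begin{lem}[Contraction of costs]\label{lem:cost}
Suppose that $\E\e^{u_0}\leq1+\phi_0$ and that, at every level, a block is admissible with probability at least $3/4$. Then, for all $k$, the $k$ blocks are almost surely finite and iid, and
\[
\E\e^{u_k}\leq1+\phi_k,\qquad\text{in particular}\qquad\E u_k\leq\phi_k.
\]
\end{lem}

\begin{proof}
Assume this for $k$. By Markov's inequality, a $k$ block is good with probability $g\geq1/2$. Hence $m$ is a finite stopping time, and the $k+1$ blocks are iid.

Let $\phi'$ and $\phi''$ be the contributions of the good and of the other blocks to $\E[\e^{u_k}-1]$. Then $\phi'+\phi''\leq\phi_k\leq1/4$. Summing over the value of $m$ gives
\[
\E\e^{W}=\e^{4\phi_k}\,(\E\e^{u_k})^{T-1}\,\frac{g+\phi'}{g-\phi''}
\leq\e^{4\phi_k}(1+\phi_k)^{T-1}(1+4\phi_k)\leq\e^{\Lambda\phi_k}\leq1+2\Lambda\phi_k.
\]
For $w\geq0$, both $\e^{\eta w}-1$ and $\eta\e^w-1$ are at most $\eta(\e^w-1)$. Therefore $\E\e^{G(W)}\leq1+2\eta\Lambda\phi_k=1+\phi_{k+1}/4$, and $\E\e^{u_{k+1}}\leq\e^{\phi_{k+1}/2}\leq1+\phi_{k+1}$.
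\end{proof}

The discount from $W$ to $G(W)$ is earned by independent attempts.

\begin{lem}[Independent attempts]\label{lem:attempts}
The inequality
\begin{equation}\label{eq:attempts}
1-(1-\e^{-\kappa w})^M\geq\e^{-\kappa G(w)}\qquad\text{for all }w\geq0
\end{equation}
holds in each of the following situations:
\begin{enumerate}
\item $M=2$, and $\kappa>0$ is small enough;
\item $\bar\kappa<\infty$ is given, $M$ is large enough depending on $\bar\kappa$ and $\eta$, and $\kappa\in(0,\bar\kappa]$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $h:=\kappa w$. The right side of \eqref{eq:attempts} is $\min\{\e^{-\eta h},\eta^{-\kappa}\e^{-h}\}$. The left side increases with $M$ and equals $\e^{-h}(2-\e^{-h})$ for $M=2$. Since $y:=1-\e^{-h}$ lies between $h-h^2/2$ and $h$, we have $\log(1+y)\geq y-y^2/2\geq h-h^2$. So the left side is at least $\e^{-h^2}$, which settles the case $h\leq\eta$.

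Let $h>\eta$. In situation 1, it suffices that $\eta^{-\kappa}\leq2-\e^{-\eta}$. In situation 2, put $c:=\e^{-\eta^2}$ and take $M\geq\eta^{-\bar\kappa}/(1-c)$. By $(1-s)^M\leq(1+Ms)^{-1}$, the reciprocal of the left side is at most
\[
1+\e^h/M\leq c\,\e^{\eta h}+(1-c)\,\eta^\kappa\e^h\leq\e^{\kappa G(w)}.\qedhere
\]
\end{proof}

\section{Details: proving percolation}\label{sec:percolation}

\subsection{Grouping time: proof of Proposition \ref{prop:ver}}

\emph{Parameters.} We group $(N_t)_{t\geq1}$ with $T:=A^3$. Fix $\kappa\in(0,1]$ such that \eqref{eq:attempts} holds with $M=2$. Then fix $K\in\N$ so large that
\begin{equation}\label{eq:K}
16\kappa^{-1}\Lambda^{k+2}\,2^{A^{k+1}-KA^{2k}}\leq1/4\qquad\text{for all }k\geq0.
\end{equation}
The $0$ blocks have length $KA$ and cost $u_0(B):=\kappa^{-1}\log(1/p)\sum_{t\in B}N_t$. Neither $\kappa$ nor $K$ depends on $p$. By dominated convergence, $\E\e^{u_0}\leq1+\phi_0$ for all $p$ close to $1$. Fix such a $p$.

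We call a $k$ block $B$ admissible if
\begin{equation}\label{eq:adm}
P\big(H(B,X)\big)\geq\exp(-\kappa\phi_{k+1}/4)\qquad\text{for every $k+1$ cell }X.
\end{equation}

\emph{Most blocks are admissible.} The first $k$ block contains the deterministic interval $I:=[1,KA^{3k+1}]$, which splits into $KA^{2k}$ intervals of length $A^{k+1}$. For a fixed $k+1$ cell $X$, independence and time reversal give
\[
\Pa\big(H(I,X)^c\big)\leq2\cdot2^{-KA^{2k}}.
\]
If \eqref{eq:adm} fails for $X$, then $P(H(I,X)^c)\geq\kappa\phi_{k+1}/8$. By Markov's inequality, this has probability at most $16\kappa^{-1}\Lambda^{k+2}2^{-KA^{2k}}$. Summing over the at most $2^{A^{k+1}}$ cells and using \eqref{eq:K}, we see that Lemma \ref{lem:cost} applies.

\emph{Crossing arbitrary blocks.} The \textbf{tail} $B^\circ$ of a $0$ block is the empty word. The tail of a $k+1$ block is its last $k$ block. We claim that, for every $k$ cell $X$ and all $k$ blocks $B^0,\dots,B^n$ with $n\geq1$,
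\begin{equation}\label{eq:V}
P\big(V((B^0)^\circ B^1\cdots B^n,X)\big)\geq\exp\Big(-\kappa\sum_{i=1}^nu_k(B^i)\Big).
\end{equation}
For $k=0$, the right side is the probability that all vertices of the column are open.

Assume \eqref{eq:V} for $k$. Let $X$ be a $k+1$ cell, and let $B^-$ and $B$ be $k+1$ blocks. Write $(B^-)^\circ B=B_0B_1\cdots B_m$ in terms of $k$ blocks. By \eqref{eq:V} and \eqref{eq:overlap}, each of the two disjoint $k$ cells in $X$ is crossed vertically during this interval with probability at least $\e^{-\kappa W(B)}$. These two events are independent under $P$. Hence \eqref{eq:attempts} gives
\[
P\big(V((B^-)^\circ B,X)\big)\geq\e^{-\kappa G(W(B))}.
\]
Moreover, $B^\circ$ is admissible, so $P(H(B^\circ,X))\geq\e^{-\kappa\phi_{k+1}/4}$. The product of these two bounds is $\e^{-\kappa u_{k+1}(B)}$.

Now take $k+1$ blocks $B^0,\dots,B^n$. The intervals $(B^{i-1})^\circ B^i$ and $(B^i)^\circ B^{i+1}$ overlap exactly in $(B^i)^\circ$. Lemma \ref{lem:glue} Point 1 and Harris' inequality therefore give \eqref{eq:V} for $k+1$.

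\emph{Averaging.} The interval $[1,n]$ is contained in the first $n$ of the $k$ blocks of $(N_t)_{t\geq1}$. Apply \eqref{eq:V} to these blocks, with an arbitrary $B^0$. Jensen's inequality and Lemma \ref{lem:cost} yield
\[
\ver(X,n)\geq\exp(-\kappa n\,\E u_k)\geq\exp(-n\phi_k)\geq\exp\big(-nA^{-3(k+1)}\big).
\]
This proves Proposition \ref{prop:ver}.\qed

\subsection{Grouping space: proof of Proposition \ref{prop:hor}}

\emph{Parameters.} We group $(\xi_x)_{x\geq1}$ with $T:=2$, so that $\Lambda=9$. All blocks are admissible. The $0$ blocks are single sites with cost $u_0:=\lambda\xi_x$, where $\lambda>0$ satisfies $\E\e^{\lambda\xi_0}\leq10/9$. Thus Lemma \ref{lem:cost} applies.

Put $\kappa_0:=D_0:=2/\lambda$ and $\bar\kappa:=\kappa_0+1$. Choose $M\geq2$ as in situation 2 of Lemma \ref{lem:attempts}, and so large that $(1-\e^{-\bar\kappa})^M\leq1/2$. Finally, choose an integer $A\geq\max\{MD_0,M/\eta\}$ and set
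\[
D_{k+1}:=MD_k/\eta,\qquad\kappa_{k+1}:=\kappa_k+A^{-2(k+1)}.
\]
None of these constants depends on $p$. For all $k$, they satisfy
\[
2D_k\leq MD_k\leq A^{k+1},\qquad\kappa_k\leq\bar\kappa.
\]

\emph{The induction.} In this subsection, the \textbf{tail} $B^\circ$ of a $0$ block is the block itself. The tail of a $k+1$ block $B=B_1\cdots B_m$ is its final piece $B^\circ:=B_{m-1}^\circ B_m$. Let $\ell(B)$ be the sum of all stretches in $B$. We claim that, for all $k$ blocks $B^-$ and $B$:
\begin{itemize}
\item[(a)] $B^\circ$ is a $k$ cell;
\item[(b)] $\ell(B)\leq D_ku_k(B)$;
\item[(c)] $\hor\big((B^-)^\circ B,\lfloor D_ku_k(B)\rfloor\big)\geq\e^{-\kappa_ku_k(B)}$.
\end{itemize}
For $k=0$ and $B=\{x\}$, we have $D_0u_0=\kappa_0u_0=2\xi_x\geq2$. A given diagonal edge and its two endpoints are open with $\Pa$-probability $(\E p^{N_0})^2\e^{-\xi_x}\geq\e^{-2\xi_x}$. So all three statements hold.

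Assume them for $k$. Let $B^-$ and $B=B_1\cdots B_m$ be $k+1$ blocks, and write $W:=W(B)$. Since $u_{k+1}(B)\geq\eta W$,
\begin{equation}\label{eq:time}
MD_kW\leq D_{k+1}u_{k+1}(B).
\end{equation}

\emph{Proof of (a).} The tail $B^\circ$ contains the disjoint $k$ cells $B_{m-1}^\circ$ and $B_m^\circ$. Since $B_m$ is good, $u_k(B_m)\leq1$. Hence
\[
\|B^\circ\|=\|B_{m-1}^\circ\|+\ell(B_m)\leq A^k+D_k\leq A^{k+1}.
\]
By (c), $\hor(B^\circ,\lfloor D_k\rfloor)\geq\e^{-\bar\kappa}$. The interval $[1,A^{k+1}]$ has room for $M$ independent attempts, so $\hor(B^\circ,A^{k+1})\geq1/2$.

\emph{Proof of (b).} By induction $\ell(B)\leq D_kW$. Now use \eqref{eq:time}.

\emph{Proof of (c).} Write $(B^-)^\circ=B_{-1}^\circ B_0$, and put $X_i:=B_{i-1}^\circ B_i$ for $0\leq i\leq m$. These intervals cover $(B^-)^\circ B$. Their overlaps $X_i\cap X_{i+1}=B_i^\circ$ are disjoint $k$ cells.

Let $I_0,\dots,I_m$ be consecutive time intervals of lengths $\lfloor D_ku_k(B_i)\rfloor$. By \eqref{eq:overlap}, their total length $n$ is at most $D_kW$. We bound the events $R(I_i,X_i)$ by (c), and the events $V(I_i\cup I_{i+1},B_i^\circ)$ by \eqref{eq:ver}. Each $I_i$ is used in at most two vertical crossings. Harris' inequality and Lemma \ref{lem:glue} Point 2 give
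\[
\hor\big((B^-)^\circ B,n\big)\geq\exp\big(-\kappa_kW-2D_kWA^{-3(k+1)}\big)\geq\e^{-\kappa_{k+1}W}.
\]
Making $M$ attempts in disjoint time intervals and using \eqref{eq:attempts}, we obtain
\[
\hor\big((B^-)^\circ B,Mn\big)\geq\e^{-\kappa_{k+1}G(W)}\geq\e^{-\kappa_{k+1}u_{k+1}(B)}.
\]
By \eqref{eq:time}, $Mn\leq\lfloor D_{k+1}u_{k+1}(B)\rfloor$. This completes the induction.

\emph{Conclusion.} Let $[1,b_k]$ be the first $k$ block of $(\xi_x)_{x\geq1}$, and let $U_k$ be its cost. For $k\geq1$, it consists of at least two $k-1$ blocks, the first of which is $[1,b_{k-1}]$. Let $Y_k$ be the tail of the last one. The three points of Proposition \ref{prop:hor} now follow from Lemma \ref{lem:cost}, from (a), and from (c) with an arbitrary $B^-$.\qed

\section{Details: the other regimes}\label{sec:other}

\subsection{Extinction under fast decay}

We confine the infection between two spatial obstacles until a large temporal obstacle occurs. Arguments of this type appear in \cite{HSST23b}, and for temporal stretches alone in \cite{JLV25}. By translation invariance, it suffices to rule out infinite paths from $(0,0)$.

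\begin{proof}[Proof of Theorem \ref{thm:main} Point 2]
Put $q:=\min\{\qt,\qx\}$, and choose $a$ with $\e^{ar}\geq r\lceil rq^{-r}\rceil$ for all $r\in\N$. Splitting into pieces of length $r$ shows that an interval of length $\lceil\e^{ar}\rceil$ contains $r$ consecutive empty sites with probability at least $1-\e^{-r}$. The same holds for lockdowns.

Choose $b\in\N$ with $p^b<\e^{-a}$, and put $w:=\lceil\e^{ar}\rceil$ and $n:=\lceil\e^{abr}\rceil$. With probability tending to $1$ as $r\to\infty$, each of $[1,w]$ and $[-w,-1]$ contains $r$ consecutive empty sites, and $[1,n]$ contains $br$ consecutive lockdowns. On this event, an infinite open path from $(0,0)$ has to do one of two things.
\begin{itemize}
\item It uses an edge of length at least $r$ that starts in $[0,n]\times[-w,w]$. Such an edge is open with probability at most $2(n+1)(2w+1)\sum_{s\geq r}J(s)$. By assumption, this tends to $0$ along a subsequence.
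\item It spends the first such run of lockdowns in a single column of $[-w,w]$. This has probability at most $(2w+1)p^{br}$, which tends to $0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sdl} Point 2]
Suppose first that $\xi_0$ has no exponential moment. Choose $b$ with $p^b<\e^{-2}$, and $\varepsilon>0$ with $2Cb\varepsilon<1$. There are arbitrarily large $s$ with $\P(\xi_0\geq s)\geq\e^{-\varepsilon s}$. For these, put
\[
w:=\lceil\e^{2\varepsilon s}\rceil,\qquad l:=\lceil b\varepsilon s\rceil,\qquad n:=\lceil\e^{2Cl}\rceil.
\]
With probability tending to $1$, each of $[1,w]$ and $[1-w,0]$ contains a stretch $\xi_x\geq s$, and $[1,n]$ contains a time with $N_t\geq l$. Select one of each. An infinite path from $(0,0)$ must either cross one of the two selected spatial stretches outwards before time $n$, or use a vertex of the selected row within $[-w,w]$. The probability of this is at most $2n\e^{-s}+(2w+1)p^l$, which tends to $0$.

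Suppose now that $N_0$ has no exponential moment. Choose $\varepsilon>0$ with $p<\e^{-2\varepsilon}$, and large $s$ with $\P(N_0\geq s)\geq\e^{-\varepsilon s}$. Put $n:=\lceil\e^{2\varepsilon s}\rceil$. With probability tending to $1$, some $t\in[1,n]$ has $N_t\geq s$. A path from $(0,0)$ meets this row within $[-n,n]$, and $(2n+1)p^s\to0$.
\end{proof}

\subsection{Survival via long spread}

We use the second moment method for directed percolation, as in \cite{CD83}, conditionally on the lockdowns. The second moment is bounded by the partition function of a pinning model. We control it by a fractional moment, a device known from \cite{Ton08}.

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Let $t_0<t_1<\dots$ be the nonnegative times that are not lockdowns, and put $N_i:=t_i-t_{i-1}$. Set $\rho:=1-\qx$ and $\Sigma:=\sum_{d\geq1}J(d)$. Let $S$ and $S'$ be independent random walks from $0$ with step law $\mu(d):=J(d)/\Sigma$ for $d\geq1$.

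\emph{The second moment.} For $x=(0=x_0<x_1<\dots<x_n)$, let $O(x)$ be the event that, for each $1\leq i\leq n$:
\begin{itemize}
\item the edge $(t_{i-1},x_{i-1})\to(t_{i-1}+1,x_i)$ is open;
\item $x_i$ is a house, and $(t,x_i)$ is open for all $t_{i-1}<t\leq t_i$.
\end{itemize}
Let $\P'$ be the law given the lockdowns. Define $Z_n$ as the average of $\mathbf 1_{O(x)}/\P'(O(x))$ over $x=(S_0,\dots,S_n)$. Then $\E'Z_n=1$, and $\E'Z_n^2$ is the average over both walks of
\[
\frac{\P'(O(S)\cap O(S'))}{\P'(O(S))\,\P'(O(S'))}\,.
\]
This ratio is the product of the reciprocal probabilities of the shared requirements. A common point $S_i=S'_j$ with $1\leq i,j\leq n$ contributes at most $w_i:=\rho^{-1}p^{-N_i}$. If also $S_{i-1}=S'_{j-1}$, there is at most a further factor $1/J(S_i-S_{i-1})$.

Both walks are strictly increasing, so the index pairs $(i,j)$ of common points increase in both coordinates. Put
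\[
\Gamma(1,1):=\sum_{d\geq1}\frac{\mu(d)^2}{J(d)}=\frac1\Sigma,\qquad\Gamma(a,b):=\P(S_a=S'_b)\quad\text{for all other }(a,b)\in\N^2.
\]
We sum over the list of index pairs, with increments $(a_l,b_l)$, and drop the requirement that there are no further common points. Independence of the steps gives, for all $n$,
\[
\E'Z_n^2\leq Q:=\sum_{m\geq0}\ \sum_{(a_l,b_l)_{l\leq m}}\ \prod_{l=1}^m\Gamma(a_l,b_l)\,w_{a_1+\dots+a_l}.
\]
Choose $\theta\in(0,1]$ with $\E w_1^\theta<\infty$. It does not depend on $\alpha$. The weights in each product have distinct indices and are thus independent. Subadditivity of $s\mapsto s^\theta$ gives
\begin{equation}\label{eq:frac}
\E Q^\theta\leq\sum_{m\geq0}\Big(\E w_1^\theta\sum_{a,b\geq1}\Gamma(a,b)^\theta\Big)^m.
\end{equation}

\emph{The limit $\alpha\downarrow1$.} Let $\sigma_n:=\max_x\P(S_n=x)$, so that $\sigma_n\leq\sigma_1\leq1/\Sigma$. For $(a,b)\neq(1,1)$, we have $\Gamma(a,b)\leq\sigma_{\max\{a,b\}}$. Hence every $\Gamma(a,b)$ tends to $0$ as $\alpha\downarrow1$.

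For a uniform bound, note that comparison with integrals gives
\[
\mu[r,\infty)\geq(1+r)^{1-\alpha},\qquad\frac{\mu(r)}{\mu[r,\infty)}\leq\frac{\alpha-1}{1+r}\,.
\]
Either none of the first $n$ steps has size at least $r$, or we may condition on the index of the first such step and on all other steps. This shows that
\[
\sigma_n\leq\exp\big(-n(1+r)^{1-\alpha}\big)+\frac{\alpha-1}{1+r}\,.
\]
Take $D:=\lceil3/\theta\rceil$ and $r:=n^D$. For $\alpha\leq1+1/(2D)$, we get $\sigma_n\leq\e^{-\sqrt n/2}+n^{-D}$. There are $2n-1$ pairs with $\max\{a,b\}=n$, so dominated convergence gives $\sum_{a,b}\Gamma(a,b)^\theta\to0$.

\emph{Conclusion.} For $\alpha$ close to $1$, \eqref{eq:frac} shows that $Q<\infty$ almost surely. By the Cauchy--Schwarz inequality, $\P'(Z_n>0)\geq1/Q$ for all $n$. The events $\{Z_n>0\}$ decrease in $n$, so they all occur with positive probability. Almost surely, each vertex has finitely many open outgoing edges. K\"onig's lemma therefore gives an infinite open path.
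\end{proof}

\subsection{Extinction in sparse environments}

We dominate the infection by a reversible Markov chain on trees, in which only leaves may recover. Delaying recoveries in this way is inspired by the work of Bhamidi, Nam, Nguyen and Sly \cite{BNNS21} on Galton--Watson trees. Here the tree is not given in advance but grown by the infection.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Removing lockdowns only adds edges, so assume that there are none. Put
\[
\nu(r):=-\log(1-J(r))\quad(r\neq0),\qquad\delta:=-\log\big(1-(1-\sqrt p)^2\big),\qquad z:=\frac{1-\qx}{\delta}\sum_{r\neq0}\nu(r).
\]
The assumption says that $\e z<1$. We condition on $0$ being a house, and show that no infinite open path starts at $(0,0)$.

\emph{Passing to continuous time.} Consider the contact process on the houses, with infection arrows $x\to y$ at rate $\nu(y-x)$ and recovery marks at rate $\delta$. For $x\neq y$, declare $(t,x)\to(t+1,y)$ open if there is an arrow $x\to y$ between times $t$ and $t+1$. This has probability $J(y-x)$.

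Let $\zeta_{t,x}$ and $\zeta'_{t,x}$ be independent Bernoulli variables with mean $\sqrt p$. For a house $x$, declare $(t,x)$ open if $\zeta_{t,x}=\zeta'_{t,x}=1$. The variables $\max\{\zeta_{t,x},\zeta'_{t+1,x}\}$ are iid with mean $\e^{-\delta}$. We may thus couple them to be the indicators that $x$ has no recovery mark between times $t$ and $t+1$.

If $(t,x)$ and $(t+1,y)$ are open, then neither $x$ nor $y$ has a mark between these times. So an infinite open path from $(0,0)$ forces the contact process started from $\{0\}$ to survive.

\emph{The tree process.} Using the same arrows and marks, we define a chain whose states are the finite trees of houses rooted at $0$, together with $\emptyset$. It starts from $\{0\}$.
\begin{itemize}
\item An arrow from a vertex $x$ of the tree to a house $y$ outside it adds $y$ as a child of $x$.
\item A recovery mark at a vertex without children removes that vertex.
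\end{itemize}
A house enters the tree at the latest when it is infected, and leaves only at one of its recovery marks. So the tree always contains all infected houses, and it suffices to show that the chain reaches $\emptyset$.

Add a transition $\emptyset\to\{0\}$ at rate $\delta$. The chain is then irreducible on the states it can reach. It does not explode, since the size changes by one per jump and the jump rate is at most linear in the size. Detailed balance holds for
\[
\mathfrak m(\emptyset):=1,\qquad\mathfrak m(\tau):=\prod_{\{x,y\}\text{ edge of }\tau}\frac{\nu(y-x)}{\delta}\,.
\]

We average the total mass of $\mathfrak m$ over the environment. A tree with $n$ vertices besides the root consists of houses with probability $(1-\qx)^n$, and these vertices can be labelled in $n!$ ways. By Cayley's formula, there are $(n+1)^{n-1}$ trees on the labels $0,\dots,n$. Summing over the positions of the vertices, and dropping the condition that they are distinct, gives
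\[
\E\sum_{\tau\neq\emptyset}\mathfrak m(\tau)\leq\sum_{n\geq0}\frac{(n+1)^{n-1}}{n!}\,z^n\leq\e\sum_{n\geq0}(\e z)^n<\infty.
\]
Hence $\mathfrak m$ is finite for almost every environment. An irreducible, non-explosive chain with an invariant distribution is positive recurrent \cite[Theorem 3.5.3]{Nor97}. So the chain reaches $\emptyset$ almost surely.
\end{proof}

\end{document}
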